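\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Mb}{\mathbb M}
\newcommand{\Pt}{\mathcal P_2(\Mb)}
\newcommand{\Wn}{\mathcal W}
\newcommand{\Hb}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\Law}{\mathcal L}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\title[Smoothing by the partial Laplacian]{Smoothing by the partial Laplacian on the Wasserstein space: sharp estimates and the Hamilton--Jacobi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

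\begin{document}
\begin{abstract}
Chow and Gangbo showed that the heat flow of their perturbed partial Laplacian produces twice differentiable functions on the Wasserstein space, provided the Fourier coefficients of the datum satisfy both a Sobolev condition and a decay condition. We obtain infinite differentiability from the Sobolev condition alone, and also from absolute convergence of the Fourier series alone. In the second case the estimates have the Euclidean rates and are dimension free, and we find the best constant in the gradient bound. We then add a quadratic Hamiltonian. Every absolutely convergent datum generates a classical solution for a positive time, and for all time if the datum is small. Examples show that smallness cannot be removed, and that the heat flow needs both the common and the individual noise to smooth such data.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
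If $f(x)=\int e^{i\xi\cdot x}a(d\xi)$ for a finite measure $a$ on $\mathbb R^d$, then $e^{t\Delta}f$ is smooth for $t>0$, and
\[
|\nabla e^{t\Delta}f|\le (2et)^{-1/2}\,|a|(\mathbb R^d).
\]
This paper establishes the counterpart of this fact on the Wasserstein space $\mathcal P_2(\mathbb R^d)$, and shows that the smoothing persists in the presence of a Hamiltonian.

Let $W$ be a Brownian motion in $\mathbb R^d$, let $G^\epsilon_t$ be the kernel of $e^{\epsilon t\Delta}$, and let $\tau_zm$ be the translate of a measure $m$ by $z$. Chow and Gangbo \cite{CG} studied the semigroup
\begin{equation}\label{eq:P}
P_tU[m]:=\E\, U\bigl[\tau_{\sqrt{2\beta}W_t}(G^\epsilon_t*m)\bigr].
\end{equation}
Its generator is $\beta\triangle_w+\epsilon O$, where the partial Laplacian $\triangle_w$ accounts for the common noise and $O$ for the individual noise. The products
\[
E_\xi[m]:=\prod_{j=1}^k\widehat m(\xi_j),\qquad \widehat m(\eta):=\int e^{i\eta\cdot x}m(dx),
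\]
are eigenfunctions. The smoothing theorem of \cite{CG} (Theorem 6.5(iv) and Remark 6.6 there) concerns the series
\begin{equation}\label{eq:CGseries}
U[m]=\sum_{k\ge1}\frac1{k\,k!}\int_{(\mathbb R^d)^k}a_k(\xi)\,E_{-2\pi\xi}[m]\,d\xi .
\end{equation}
It assumes that $\epsilon,\beta>0$ and that, for some $s,\delta>0$,
\begin{equation}\label{eq:CGhyp}
\sum_k\frac1{k!}\int|a_k|^2\Bigl(1+4\pi^2\Bigl|\sum_j\xi_j\Bigr|^2\Bigr)^sd\xi<\infty
\quad\text{and}\quad c_k:=\frac{\|a_k\|_{L^1}}{k\,k!}\le \frac C{k^{4+\delta}}.
\end{equation}
It concludes that $P_tU$ solves the heat equation and is twice continuously differentiable, as are its images under powers of the generator.

We first show that either hypothesis in \eqref{eq:CGhyp} suffices by itself, in a weaker form, and yields derivatives of all orders. For the first one, with $s=0$, this is a short argument (Theorem \ref{th:Hs}). It covers the whole of the spaces $H^s$ of \cite{CG}. The second one can be relaxed to $\sum_kc_k<\infty$, and the $a_k$ may be measures. We call the resulting space the Wiener algebra $\Wn$. In Theorem \ref{th:linear} we prove, with $\kappa:=\min\{\epsilon,\beta\}$, that
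\begin{equation}\label{eq:introlin}
\|\nabla_w^nP_tU[m]\|_{L^2(m^{\otimes n})}\le \frac{C_n\|U\|_\Wn}{(\kappa t)^{n/2}},
\qquad
\sup_{\|U\|_\Wn\le1}\ \sup_m\|\nabla_wP_tU[m]\|_{L^2(m)}=\frac1{\sqrt{2e\kappa t}},
\end{equation}
where $C_n$ does not depend on $d$. Thus differentiation costs no power of the degree $k$. The reason is that a factor $\widehat m(\xi_j)$ of modulus close to one reacts weakly to displacements with zero mean, while the other factors make the product small. Smoothing in $\Wn$ fails if $\epsilon=0$ or $\beta=0$. It also fails for general bounded Lipschitz data (Remark \ref{re:limits}).

The motivation in \cite{CG} is the master equation of mean field games, whose Hamiltonian term is set aside there. Our main result restores this term in the potential case without running cost:
\begin{equation}\label{eq:HJ}
\partial_tV+\frac12\int|\nabla_wV(t,m)(x)|^2\,m(dx)=\beta\triangle_wV+\epsilon OV,\qquad V(0,\cdot)=U.
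\end{equation}
By Theorem \ref{th:HJ}, for \emph{every} $U\in\Wn$ the value function of the associated control problem is a classical solution on some interval $(0,T)$, and its gradient is $C/t$--Lipschitz. Moreover $T=\infty$ if $\|U\|_\Wn$ is below a constant depending only on $d,\epsilon,\beta$. No convexity is assumed, and $U$ need not be Lipschitz or have a linear functional derivative. Global regularity for all data is false (Remark \ref{re:large}). Here ``classical'' means that each term of \eqref{eq:HJ} exists and is continuous; for the nonlinear equation we do not construct the full kernel $\nabla_w^2V$.

We close with some related work. Smoothing by McKean--Vlasov semigroups was proved by Crisan and McMurray \cite{CM} for data of particular forms, and by Chaudru de Raynal and Frikha \cite{CF} for data with a linear functional derivative. Other regularization results use infinite dimensional noises; see \cite{DMS,Marx}. For equations such as \eqref{eq:HJ}, viscosity solutions are treated in \cite{DJS}. The global regularity results of \cite{BGY,CDLL,GM} start from differentiable data and assume some convexity or monotonicity. For smooth nonconvex data and no common noise, Cardaliaguet and Souganidis \cite{CS} obtained regularity on an open dense set. Theorem \ref{th:HJ} is a small data theorem in a scale invariant space, in the spirit of Koch and Tataru \cite{KT}, and like theirs it relies on Carleson type bounds. Wiener algebras in the space variable were applied to mean field games by Ambrose \cite{Amb}. From the literature we borrow the Lipschitz solutions of Bertucci, Lasry and Lions \cite{BLL}, the formula of Bou\'e and Dupuis \cite{BD}, and Bismut's use of Girsanov's theorem to differentiate expectations.

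\section{Notation and Preliminaries}

\subsection{Notation}
We write $\Mb=\mathbb R^d$ and give tensors the Hilbert--Schmidt norm. The probability space is a product $\Omega^0\times\Omega^1$. The first factor carries $W$. The second carries a Brownian motion $B$ and an atomless $\sigma$--field $\mathcal G$ independent of $B$. Let $(\F_s)$ be the augmented filtration generated by $\mathcal G,B,W$, let $(\F^W_s)$ be that of $W$, and let $\E_s:=\E[\,\cdot\,|\F_s]$. The symbols $\E^1$, $\Var^1$ and $\Law^1$ denote expectation, variance and law on $\Omega^1$, with $W$ frozen. We set
\[
\|Z\|_*:=(\E^1|Z|^2)^{1/2},\qquad N_s:=\sqrt{2\epsilon}B_s+\sqrt{2\beta}W_s,\qquad \Hb:=L^2(\mathcal G;\Mb).
\]

The lift of a function $F$ on $\Pt$ is $\widetilde F(X):=F[\Law^1(X)]$, $X\in\Hb$. We say that $F$ is differentiable at $m$ if $\widetilde F$ is Fr\'echet differentiable at a variable $X$ of law $m$. The gradient is then $\nabla_wF[m](X)$, and this agrees with the notion used in \cite{CG}; see \cite{GT}. For $p\in\{0,1,\dots\}^n$ put $\nabla^p:=\nabla_{x_1}^{p_1}\cdots\nabla_{x_n}^{p_n}$ and $|p|:=p_1+\dots+p_n$. We call $F$ \emph{smooth} if there are kernels $\nabla_w^nF[m](x_1,\dots,x_n)$, with $\nabla^0_wF=F$, such that every $\nabla^p\nabla_w^nF$ is continuous in $(m,x)$ and is differentiable in $m$ with gradient $\nabla^p\nabla_w^{n+1}F[m](x,\cdot)$. Finally,
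\[
\triangle_wF[m]:=\Delta_zF[\tau_zm]\big|_{z=0},\qquad OF[m]:=\int\dv_x\nabla_wF[m]\,dm .
\]
On twice continuously differentiable functions these are the operators of \cite{CG}, by Lemma 6.2 there.

Let $\Xi$ be the disjoint union of the $\Mb^k$, $k\ge1$. For $\xi=(\xi_1,\dots,\xi_k)\in\Xi$ set
\[
|\xi|^2:=\sum_j|\xi_j|^2,\quad \bar\xi:=\sum_j\xi_j,\quad \ell(\xi):=\max\{|\xi|,|\bar\xi|\},\quad \lambda(\xi):=\epsilon|\xi|^2+\beta|\bar\xi|^2 .
\]
As in \cite{CG}, direct computation gives
\begin{equation}\label{eq:eigen}
E_\xi[\tau_zm]=e^{i\bar\xi\cdot z}E_\xi[m],\qquad OE_\xi=-|\xi|^2E_\xi,\qquad P_tE_\xi=e^{-t\lambda(\xi)}E_\xi .
\end{equation}

\begin{definition}
The Wiener algebra $\Wn$ consists of the functions
\begin{equation}\label{eq:W}
U[m]=\re\int_\Xi E_\xi[m]\,a(d\xi),
\end{equation}
where $a$ is a finite complex measure. The norm $\|U\|_\Wn$ is the infimum of $|a|(\Xi)$ over all such representations.
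\end{definition}

A real valued series \eqref{eq:CGseries} satisfies $\|U\|_\Wn\le\sum_kc_k$.

\subsection{Preliminaries}
The next lemma is what removes the degree from our estimates.

\begin{lemma}\label{le:comb}
Let $\xi\in\Mb^k$, $r_1,\dots,r_k\in[0,1]$ and $\sigma_j:=(1-r_j^2)^{1/2}$. With $J$ ranging over subsets of $\{1,\dots,k\}$, let $q_n:=\sum_{|J|=n}\prod_{j\in J}\sigma_j^2\prod_{l\notin J}r_l^2$. Then $\sum_{n\ge0}q_n=1$, and
\[
{\rm(i)}\ \ \sum_{|J|=n}\prod_{j\in J}|\xi_j|\sigma_j\prod_{l\notin J}r_l\le|\xi|^n\sqrt{q_n},
\qquad
{\rm(ii)}\ \ \sum_{|J|=n}\prod_{j\in J}\sigma_j^2\prod_{l\notin J}r_l\le2^n .
\]
\end{lemma}
\begin{proof}
Expanding $\prod_j(\sigma_j^2+r_j^2)=1$ gives the first claim, and (i) follows from the Cauchy--Schwarz inequality. For (ii), use $\sigma_j^2\le2(1-r_j)$ and expand $\prod_j((1-r_j)+r_j)=1$.
\end{proof}

We also need a standard inequality from the theory of BMO martingales. It holds in any filtration.

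\begin{lemma}\label{le:carleson}
Let $q\ge0$ be progressively measurable, and let $\Phi,\Psi\ge0$ be continuous, adapted and nondecreasing. If $\E_s\int_s^1q_r\,dr\le\Phi_s$ for all $s\in[0,1]$, then $\E_s\int_s^1q_r\Psi_r\,dr\le\E_s[\Phi_1\Psi_1]$.
\end{lemma}
\begin{proof}
On a partition $s=t_0<t_1<\cdots$, replace $\Psi$ by its values at the left endpoints. The integral becomes $\sum_i(\Psi_{t_i}-\Psi_{t_{i-1}})\int_{t_i}^1q$, with $\Psi_{t_{-1}}:=0$. Condition the $i$--th term at time $t_i$ and sum. Then refine the partition and use Fatou's lemma.
\end{proof}

We recall two known facts. First, suppose $f$ is continuous on a Hilbert space, $f+\frac L2\|\cdot\|^2$ is convex and $f-\frac L2\|\cdot\|^2$ is concave. Then $f$ is differentiable and $\nabla f$ is $L$--Lipschitz \cite{LL}.

Second, let $\mathsf P$ be the law of $z_0+\sqrt{2\beta}W$ on $C([0,1];\Mb)$, and let $\mathcal C$ be a bounded Borel function on that space. By \cite{BD},
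\begin{equation}\label{eq:BD}
-2\beta\log\int e^{-\mathcal C/2\beta}d\mathsf P=\inf_p\E\Bigl[\frac12\int_0^1|p_s|^2ds+\mathcal C\Bigl(z_0+\int_0^\cdot p+\sqrt{2\beta}W\Bigr)\Bigr],
\end{equation}
where $p$ runs over square integrable $(\F^W_s)$--progressive processes. If $p$ is a minimizer, the law $\mathsf Q$ of the controlled path is proportional to $e^{-\mathcal C/2\beta}\mathsf P$. Indeed, the relative entropy satisfies $2\beta\,{\rm Ent}(\mathsf Q|\mathsf P)\le\frac12\E\int|p|^2$ (see \cite{Lehec}), so $\mathsf Q$ is the minimizer in the Gibbs variational principle.

\section{Heat flow of Fourier series}

\subsection{Derivatives of the eigenfunctions}

\begin{lemma}\label{le:bernstein}
Let $\xi\in\Xi$, $\ell=\ell(\xi)$ and $m\in\Pt$. The following hold, with $C_n$ depending only on $n$.
\begin{enumerate}
\item[(i)] $\|\nabla_wE_\xi[m]\|_{L^2(m)}\le\ell$.
\item[(ii)] $\|\nabla^p\nabla_w^nE_\xi[m]\|_{L^2(m^{\otimes n})}\le C_n\ell^{n+|p|}$.
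\item[(iii)] $|\nabla^p\nabla_w^nE_\xi[m](x)|\le C_n\ell^{n+|p|}\prod_{\nu=1}^n\bigl(1+\ell\int|x_\nu-y|\,m(dy)\bigr)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the product rule, $E_\xi$ is smooth and
\begin{equation}\label{eq:kernel}
\nabla_w^nE_\xi[m](x)=\sum_{j_1,\dots,j_n\text{ distinct}}\ \bigotimes_{\nu=1}^n\bigl(i\xi_{j_\nu}e^{i\xi_{j_\nu}\cdot x_\nu}\bigr)\prod_{l\notin\{j_1,\dots,j_n\}}\widehat m(\xi_l).
\end{equation}
Let $r_j:=|\widehat m(\xi_j)|$ and $\chi_j(x):=e^{i\xi_j\cdot x}-\widehat m(\xi_j)$. In $L^2(m)$ the function $\chi_j$ has mean zero and norm $\sigma_j$. Also $|\chi_j(x)|\le|\xi_j|\int|x-y|\,m(dy)$.

(i) We have
\[
\nabla_wE_\xi[m]=i\bar\xi E_\xi[m]+\sum_ji\xi_j\chi_j\prod_{l\ne j}\widehat m(\xi_l),
\]
and the two terms are orthogonal. By Lemma \ref{le:comb}, the squared norm is at most $|\bar\xi|^2q_0+|\xi|^2q_1\le\ell^2$.

(ii), (iii) Apply $\nabla^p$ to \eqref{eq:kernel}. In each slot $\nu$ with $p_\nu=0$, write the exponential as $\chi_{j_\nu}+\widehat m(\xi_{j_\nu})$. This produces at most $2^n$ sums. In each of them a slot is either differentiated, centered (it contains $\chi$) or constant.

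Fix the indices in the differentiated and centered slots, and call their set $I$. The remaining scalar factor is $\prod_{l\notin I}\widehat m(\xi_l)$, whatever the indices in the constant slots. If there are $q$ constant slots, they therefore contribute the sum of $i^q\xi_{l_1}\otimes\dots\otimes\xi_{l_q}$ over distinct indices outside $I$. By inclusion--exclusion over coincidences of indices, this is a linear combination of permuted tensor products of power sums $\sum_{l\notin I}\xi_l^{\otimes h}$, of total order $q$, with coefficients depending only on $q$. Such a power sum has norm at most $|\xi|^h$ if $h\ge2$, and at most $|\bar\xi|+\sqrt n|\xi|$ if $h=1$. So the constant slots contribute at most $C_n\ell^q$, uniformly in $I$.

Next sum over the indices in the centered slots, say $c$ in number. Apply Lemma \ref{le:comb}(i) to the indices not used by the differentiated slots. The contribution to the $L^2$ norm is at most $c!\,|\xi|^c$. Pointwise, each centered slot contributes at most $|\xi|^2\int|x_\nu-y|\,m(dy)$. Finally, a differentiated slot contributes $\sum_j|\xi_j|^{1+p_\nu}\le|\xi|^{1+p_\nu}$.
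\end{proof}

By (i), a function of the form \eqref{eq:W} satisfies
\begin{equation}\label{eq:modulus}
|U[\mu]-U[\nu]|\le\int_\Xi\min\{2,\ell(\xi)W_2(\mu,\nu)\}\,|a|(d\xi).
\end{equation}
In particular it is bounded and uniformly continuous.

\subsection{Smoothing in the Wiener algebra}

\begin{theorem}\label{th:linear}
Assume $\kappa=\min\{\epsilon,\beta\}>0$. Let $U\in\Wn$ and $V(t,\cdot):=P_tU$.
\begin{enumerate}
\item[(i)] For $t>0$ and $r\ge0$, the function $\partial_t^rV(t,\cdot)$ is smooth and equals $(\beta\triangle_w+\epsilon O)^rV(t,\cdot)$. With $C$ depending only on $n,|p|,r$,
\[
\|\partial_t^r\nabla^p\nabla_w^nV(t,m)\|_{L^2(m^{\otimes n})}\le C\,t^{-r}(\kappa t)^{-(n+|p|)/2}\|U\|_\Wn .
\]
\item[(ii)] We have $\|\nabla_wV(t,m)\|_{L^2(m)}\le(2e\kappa t)^{-1/2}\|U\|_\Wn$. The constant is optimal for all $d,\epsilon,\beta,t$.
\item[(iii)] If $X,H\in\Hb$ and $H$ is bounded, then $z\mapsto\widetilde V(t,X+zH)$ extends holomorphically to the strip $|\im z|\,\|H-\E H\|_{L^\infty}<\sqrt{2\epsilon t}$.
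\end{enumerate}
\end{theorem}
\begin{proof}
(i) By \eqref{eq:eigen}, $V=\re\int e^{-t\lambda}E_\xi\,da$, and $\lambda\ge\kappa\ell^2$. Apply Lemma \ref{le:bernstein}(iii) at orders $n$ and $n+1$. On bounded sets of $(m,x)$, the kernel $\nabla^p\nabla_w^nE_\xi$ and its Lipschitz constant are then bounded by a polynomial in $\ell$. Hence all difference quotients in $t$, $x$ and $m$ are dominated, and we may differentiate under the integral. The equation follows from \eqref{eq:eigen}. The estimate follows from Lemma \ref{le:bernstein}(ii) and $\lambda^r\ell^qe^{-t\lambda}\le Ct^{-r}(\kappa t)^{-q/2}$.

(ii) The bound follows from Lemma \ref{le:bernstein}(i) and $\max_\ell\ell e^{-\kappa t\ell^2}=(2e\kappa t)^{-1/2}$. For optimality, fix $\eta$ with $|\eta|^2=1/(2\kappa t)$.

If $\kappa=\beta$, take $U=\im\bigl(\widehat m(\eta/k)^k\bigr)$. Then $\lambda=(\beta+\epsilon/k)|\eta|^2$ and $\nabla_wU[\delta_0](0)=\eta$.

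If $\kappa=\epsilon$, take $U=\re\bigl(\widehat m(\eta)\widehat m(-\eta/k)^k\bigr)$. Then $\lambda=\epsilon(1+1/k)|\eta|^2$. At $m=\frac12(\delta_y+\delta_{-y})$ with $\eta\cdot y=\pi/2$, the gradient of $U$ has norm $|\eta|\cos^k(\pi/2k)$.

In both cases $\|U\|_\Wn\le1$, and we let $k\to\infty$.

(iii) Let $y=\im z$ and $\rho=\|H-\E H\|_{L^\infty}$. Hoeffding's lemma gives
\[
\bigl|\E e^{i\xi_j\cdot(X+zH)}\bigr|\le\E e^{-y\xi_j\cdot H}\le\exp\bigl(-y\,\xi_j\cdot\E H+\tfrac12y^2\rho^2|\xi_j|^2\bigr).
\]
In the strip, the entire function $e^{-t\lambda}\prod_j\E e^{i\xi_j\cdot(X+zH)}$ is thus bounded by
\[
\exp\bigl(-y\,\bar\xi\cdot\E H-\beta t|\bar\xi|^2\bigr)\le\exp\bigl(y^2|\E H|^2/(4\beta t)\bigr).
\]
Since $\overline{E_\xi}=E_{-\xi}$, we can choose $a$ so that the integral in \eqref{eq:W} is real. Integration against $a$ gives the extension.
\end{proof}

\begin{remark}\label{re:limits}
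Theorem \ref{th:linear} cannot be extended in the following directions.
\begin{enumerate}
\item[(i)] If $\beta=0$ or $\epsilon=0$, there is $U\in\Wn$ such that no $P_tU$ is differentiable on $\Pt$.
\item[(ii)] For all $\epsilon,\beta$, there is a bounded Lipschitz $U$ with the same property.
\item[(iii)] The $L^2$ norms cannot be replaced by supremum norms. One has $\sup|\nabla_w^nV(t,\cdot)|\le C_n(\epsilon t)^{-n/2}\sum_kk^{n/2}|a|(\Mb^k)$, and the power $k^{n/2}$ is optimal.
\end{enumerate}
\end{remark}
\begin{proof}
(i) If $\beta=0$, let $U=\im\sum_j2^{-j}\widehat m(4^{-j}e_1)^{16^j}$. Then $P_tU=e^{-\epsilon t}U$, and $U[\delta_x]=\sum_j2^{-j}\sin(4^jx_1)$ is a nowhere differentiable Weierstrass function. If $\epsilon=0$, we use translation invariance as in \cite[Remark 4.2]{CG}. Let $U=\sum_j2^{-j}|\widehat m(4^je_1)|^2$. Then $P_tU=U$, and $U[\frac12(\delta_0+\delta_x)]=\sum_j2^{-j-1}(1+\cos4^jx_1)$.

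(ii) For $U=|\sin\sqrt{\Var m}|$ we have $P_tU=|\sin\sqrt{\Var m+2d\epsilon t}|$.

(iii) By \eqref{eq:kernel}, $|\nabla_w^nE_\xi|\le(\sqrt k|\xi|)^n$ on $\Mb^k$, which gives the bound. The function $F=|\widehat m(e_1/\sqrt k)|^{2k}$ satisfies $P_tF=e^{-2\epsilon t}F$. At $m=\delta_0$ and $x_1=\dots=x_n=\frac\pi2\sqrt k\,e_1$, we find $|\nabla_w^nF|=k^{-n/2}(2k)!/(2k-n)!\sim2^nk^{n/2}$.
\end{proof}

\subsection{Smoothing in $H^s$}

\begin{theorem}\label{th:Hs}
Let $\epsilon>0$, $\beta\ge0$ and $A^2:=\sum_k\|a_k\|_{L^2}^2/k!<\infty$. Let $U$ be given by \eqref{eq:CGseries} wherever the integrals and the series converge absolutely. Then $V(t,\cdot)=P_tU$ is well defined and smooth for $t>0$, and $\partial_tV=\beta\triangle_wV+\epsilon OV$. Every $\partial_t^r\nabla^p\nabla_w^nV$ is bounded on $[t_0,\infty)\times\Pt\times\Mb^n$, for each $t_0>0$.
\end{theorem}
\begin{proof}
We use the Cauchy--Schwarz inequality, as in the pointwise bound for functions in a Fock space:
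\begin{equation}\label{eq:fock}
\frac1{k!}\int_{\Mb^k}|a_k(\xi)|e^{-4\pi^2\epsilon t|\xi|^2}d\xi\le\frac{A\,(8\pi\epsilon t)^{-dk/4}}{\sqrt{k!}} .
\end{equation}
Since $|E_\xi[\tau_z(G_t^\epsilon*m)]|\le e^{-\epsilon t|\xi|^2}$, the series \eqref{eq:CGseries} converges absolutely and uniformly on the measures that occur in \eqref{eq:P}. So $P_t$ may be applied term by term. For $\xi\in\Mb^k$ and $t\ge t_0$, \eqref{eq:kernel} gives
\[
|\partial_t^r\nabla^p\nabla_w^n(e^{-t\lambda}E_\xi)|\le Ck^ne^{-\epsilon t_0|\xi|^2/2},
\]
with $C$ independent of $k$. The right side of \eqref{eq:fock}, taken at time $t_0/2$, is summable against every power of $k$. Hence all differentiated series converge uniformly, and \eqref{eq:eigen} gives the equation.
\end{proof}

The third order kernels are bounded here. By Taylor's formula, $V(t,\cdot)$ is therefore twice continuously differentiable in the exact sense of \cite[Definition 3.3]{CG}.

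\section{Optimal trajectories for finite Fourier sums}\label{se:control}
From now on $\epsilon,\beta>0$. A control is a square integrable $(\F_s)$--progressive process $\alpha$. Its path from $X_0\in\Hb$ is $Z_s=X_0+\int_0^s\alpha+N_s$. We define
\begin{equation}\label{eq:value}
J_t(X_0,\alpha):=\E\Bigl[\frac12\int_0^t|\alpha_s|^2ds+U[\Law^1(Z_t)]\Bigr],\qquad \widetilde V(t,X_0):=\inf_\alpha J_t(X_0,\alpha).
\end{equation}
To a representation \eqref{eq:W} we attach the nondecreasing function
\begin{equation}\label{eq:omega}
\omega(t):=\int_\Xi\min\{1,\sqrt t\,\ell(\xi)\}\,|a|(d\xi).
\end{equation}
In the rest of this section, $a$ has finite support. Then $b_0(m,x):=\nabla_wU[m](x)$ is bounded and Lipschitz on $\Pt\times\Mb$.

\subsection{Decoupling fields}
The material of this subsection is standard; compare \cite{BLL}. Let $b(t,m,x)$ be a bounded continuous vector field that is Lipschitz in $(m,x)$, locally uniformly in $t$. Given $t$, and $X_0\in\Hb$ of law $m$, consider
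\begin{equation}\label{eq:flow}
X_s=X_0-\int_0^sY_r\,dr+N_s,\qquad Y_s:=b(t-s,\mu_s,X_s),\qquad\mu_s:=\Law^1(X_s).
\end{equation}
For each path of $W$, this is a Lipschitz integral equation in $L^2(\Omega^1)$. It has a unique solution, and $(\mu_s)$ depends on $X_0$ only through $m$. Let $X^x$ solve the same equation with this $(\mu_s)$ frozen and with initial value $x$. We call $b$ a \emph{decoupling field} if
\begin{equation}\label{eq:decoupling}
b(t,m,x)=\E\,b_0(\mu_t,X_t^x)\qquad\text{for all }t,m,x.
\end{equation}
By the Markov property of $(\mu_s,X_s)$, the process $Y$ is then a martingale with $Y_t=\nabla_wU[\mu_t](X_t)$. The same is true if \eqref{eq:flow} is started at a time $r$ from a variable in $L^2(\F_r)$. Let $L(t)$ be the Lipschitz constant of $X\mapsto b(t,\Law^1(X),X)$ on $\Hb$. It is also the Lipschitz constant on $L^2(\Omega^1)$, since only joint laws matter.

\begin{lemma}\label{le:local}
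There is a decoupling field on an interval $[0,T^*)$, $T^*>0$, such that $T^*=\infty$ or $\limsup_{t\uparrow T^*}L(t)=\infty$.
\end{lemma}
\begin{proof}
Let $b_0$ be $\Lambda$--Lipschitz for the distance $W_2(m,m')+|x-x'|$, and let $t_1=1/(10\Lambda)$. Consider the continuous fields on $[0,t_1]$ that are $2\Lambda$--Lipschitz and bounded by $\sup|b_0|$. For such a field, Gronwall's lemma shows that the right side of \eqref{eq:decoupling} has Lipschitz constant at most $\Lambda e^{6\Lambda t_1}\le2\Lambda$. As a function of $b$, it is a contraction for the supremum norm, with constant $2\Lambda t_1e^{6\Lambda t_1}<1$. This gives a decoupling field on $[0,t_1]$. By the Markov property we may restart from $b(t_1,\cdot)$, and continue as long as the Lipschitz constant stays bounded.

It remains to control that constant by $L$. Take two variables that equal $x$ and $x'$ on an event of probability $\theta$, and that coincide elsewhere, with conditional law $m$. Letting $\theta\to0$ shows that $b(t,m,\cdot)$ is $L(t)$--Lipschitz. Let $M(t)$ be the Lipschitz constant in $m$, and suppose $L$ is bounded on a finite interval. Two flows then satisfy $W_2(\mu_s,\mu'_s)\le CW_2(m,m')$. Hence the corresponding paths $X^x$ differ by at most $CW_2(m,m')\int_0^tM$. Now \eqref{eq:decoupling} gives $M(t)\le C+C\int_0^tM$, so $M$ is bounded.
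\end{proof}

Along \eqref{eq:flow}, we define the random potential
\begin{equation}\label{eq:g}
g(x):=\re\int_\Xi\sum_je^{i\xi_j\cdot x}\prod_{l\ne j}\widehat\mu_t(\xi_l)\,a(d\xi),\qquad\text{so that}\quad\nabla g=\nabla_wU[\mu_t].
\end{equation}

\begin{lemma}\label{le:verif}
Let $t<T^*$ and let $(X,Y,\mu)$ solve \eqref{eq:flow}.
\begin{enumerate}
\item[(i)] For every control $\alpha$ with path $Z$ from $X_0$,
\begin{equation}\label{eq:verif}
J_t(X_0,\alpha)=J_t(X_0,-Y)+\frac12\E\int_0^t\bigl|\alpha_s+b(t-s,\Law^1(Z_s),Z_s)\bigr|^2ds .
\end{equation}
Thus $-Y$ is optimal, and $\widetilde V(t,\cdot)$ is the lift of a function $V(t,\cdot)$. Moreover $\nabla\widetilde V(t,X_0)=Y_0$.
\item[(ii)] If $\alpha$ is a bounded control and $Z_s=X_r+\int_r^s\alpha+N_s-N_r$ for $s\ge r$, then
\[
\E_r\Bigl[\frac12\int_r^t(|\alpha_s|^2-|Y_s|^2)ds+g(Z_t)-g(X_t)\Bigr]=\frac12\E_r\int_r^t|\alpha_s+b(t-s,\mu_s,Z_s)|^2ds .
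\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose a path $X'$ follows \eqref{eq:flow} on $[r,t]$, with control $-Y'$. Let $X''$ be another path, with control $\alpha''$. Then $X''_t-X'_t=X''_r-X'_r+\int_r^t(\alpha''+Y')$. Expand $\widetilde U$ to first order and use the martingale property of $Y'$. The cost of $X''$ on $[r,t]$ minus that of $X'$ is found to be
\begin{equation}\label{eq:compare}
\E\Bigl[Y'_r\cdot(X''_r-X'_r)+\frac12\int_r^t|\alpha''+Y'|^2\Bigr]+\mathcal O\bigl(\E|X''_t-X'_t|^2\bigr).
\end{equation}
By density we may assume that $\alpha$ is bounded. Let $Z^r$ follow $Z$ up to time $r$ and \eqref{eq:flow} afterwards. The paths $Z^{r+h}$ and $Z^r$ differ by $\mathcal O(h)$ uniformly, and so do their controls after time $r+h$. On $[r,r+h]$ the controls differ by $\alpha_s+b(t-s,\Law^1(Z_s),Z_s)+\mathcal O(h)$. By \eqref{eq:compare}, the costs differ by the part of the last term in \eqref{eq:verif} over $[r,r+h]$, plus $\mathcal O(h^2)$. Summing over a partition and letting $h\to0$ proves \eqref{eq:verif}. The formula for the gradient follows from \eqref{eq:compare} with $r=0$, applied to two solutions of \eqref{eq:flow}.

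(ii) Repeat the argument with $(\mu_s)$ frozen, with $g$ as terminal cost, and with $\E_r$ in place of $\E$. This is possible because, by \eqref{eq:decoupling}, $b(t-s,\mu_s,X'_s)$ is a martingale ending at $\nabla g(X'_t)$ along every solution $X'$ of the frozen equation.
\end{proof}

\subsection{A second order bound independent of the degree}

\begin{proposition}\label{pr:apriori}
There are $\delta_0,C>0$, depending only on $d,\epsilon,\beta$, such that $L(t)\le C/t$ whenever $0<t<T^*$ and $\omega(t)\le\delta_0$. Consequently, $\omega(t)\le\delta_0$ implies $t<T^*$.
\end{proposition}
\begin{proof}
The last assertion follows from the first and Lemma \ref{le:local}. The change of variables $(s,x)\mapsto(s/t,x/\sqrt t)$ preserves \eqref{eq:value}, replaces $\xi$ by $\sqrt t\,\xi$, and multiplies $L$ by $t$. So we assume that $t=1$, and that $\delta:=\omega(1)\le\delta_0$ with $\delta_0$ small. The constants $c,C$ depend only on $d,\epsilon,\beta$. Let $(X,Y,\mu)$ solve \eqref{eq:flow}, and write $\mathsf b_s(x):=b(1-s,\mu_s,x)$.

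The control $-Y-H$ steers $X_0+H$ to $X_1$. Hence
\begin{equation}\label{eq:semiconcave}
\widetilde V(1,X_0+H)\le\widetilde V(1,X_0)+\E[Y_0\cdot H]+\tfrac12\|H\|_\Hb^2 .
\end{equation}
We must prove a matching lower bound. Steps 1 and 2 describe the optimal trajectory. Step 3 uses the common noise to reduce the question to perturbations that preserve the conditional mean. Step 4 uses the individual noise to estimate such perturbations.

\smallskip
\emph{Step 1. The terminal measure is spread out at all scales.}
By \eqref{eq:modulus}, $|U[\mu]-U[\nu]|\le\delta(2+W_2(\mu,\nu))$. Compare $-Y$ with the zero control. The energy $\mathcal E=\E\int|Y|^2$ then satisfies $\frac12\mathcal E\le\delta(2+\sqrt{\mathcal E})$, so $\mathcal E\le C\delta$. This holds for every initial measure and every horizon at most $1$. The Markov property and the martingale property of $Y$ give
\begin{equation}\label{eq:energy}
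(1-s)\|Y_s\|_*^2\le\E\Bigl[\int_s^1\|Y_r\|_*^2\,dr\Bigm|\F^W_s\Bigr]\le C\delta .
\end{equation}

Let $[\eta]:=\min\{1,|\eta|\}$ and $\sigma(\eta):=(1-|\widehat\mu_1(\eta)|^2)^{1/2}$. The latter is the standard deviation of $e^{i\eta\cdot X_1}$ on $\Omega^1$. Put $\theta=\min\{1,|\eta|^{-2}\}$. By \eqref{eq:energy}, $X_1$ is within $C\sqrt{\delta\theta}$ of $X_{1-\theta}+N_1-N_{1-\theta}$ in the norm $\|\cdot\|_*$. Therefore, almost surely and for all $\eta$,
\begin{equation}\label{eq:spread}
\sigma(\eta)\ge\bigl(1-e^{-2\epsilon\theta|\eta|^2}\bigr)^{1/2}-C|\eta|\sqrt{\delta\theta}\ge c\,[\eta].
\end{equation}
It follows that, for $n=1,2$,
\begin{equation}\label{eq:key}
\int_\Xi\ \sum_{|J|=n}\prod_{j\in J}[\xi_j]\sigma(\xi_j)\prod_{l\notin J}|\widehat\mu_1(\xi_l)|\ |a|(d\xi)\le C\delta .
\end{equation}
Indeed, the integrand is at most $|\xi|^n$ by Lemma \ref{le:comb}(i), and at most $C$ by \eqref{eq:spread} and Lemma \ref{le:comb}(ii).

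In \eqref{eq:g}, let $g_0$ collect the terms with $|\xi_j|\le1$, and let $g_1$ collect the others. By \eqref{eq:spread} and \eqref{eq:key},
\begin{equation}\label{eq:split}
g=g_0+g_1,\qquad|\nabla^2g_0|\le C\delta,\qquad|g_1|\le C\delta .
\end{equation}

\smallskip
\emph{Step 2. Each particle stays near a path independent of $B$.}
Let $\mathcal H:=\mathcal G\vee\F_1^W$. By \eqref{eq:split} and the contraction principle for $\bar X_1\in L^2(\mathcal H)$, we can solve
\[
\bar X_s=X_0-\int_0^s\bar Y_r\,dr+\sqrt{2\beta}W_s,\qquad\bar Y_s=\E_s\nabla g_0(\bar X_1).
\]
Both processes are $\mathcal H$--measurable, and $\bar Y$ is bounded. Set
\[
Q:=Y-\bar Y,\qquad R_s:=X_s-\bar X_s=\sqrt{2\epsilon}B_s-\int_0^sQ_r\,dr,\qquad K_s:=1+\sup_{r\le s}|B_r| .
\]
Apply Lemma \ref{le:verif}(ii) from time $s$, with $\alpha=-\bar Y$. The endpoint of this path is
\[
Z_1=X_1+\int_s^1Q=\bar X_1+R_s+\sqrt{2\epsilon}(B_1-B_s).
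\]
Since $|Y|^2-|\bar Y|^2=|Q|^2+2\bar Y\cdot Q$ and $\bar Y$ is a martingale, \eqref{eq:split} gives
\begin{align*}
\frac12\E_s\int_s^1|Q|^2&\le\E_s\bigl[g(Z_1)-g(X_1)-\nabla g_0(\bar X_1)\cdot(Z_1-X_1)\bigr]\\
&\le C\delta\,\E_s\bigl[1+|Z_1-\bar X_1|^2+|X_1-\bar X_1|^2\bigr]
\le C\delta\Bigl(1+|R_s|^2+\E_s\int_s^1|Q|^2\Bigr).
\end{align*}
The last term is absorbed on the left. As $Q$ is a martingale, we obtain $|Q_s|\le C\sqrt\delta\,(1-s)^{-1/2}(1+|R_s|)$. Gronwall's lemma now yields
\begin{equation}\label{eq:R}
|R_s|\le CK_s,\qquad\text{and so}\qquad\E_s\int_s^1|Q_r|^2dr\le C\delta K_s^2 .
\end{equation}

Let $\gamma_s:=\|K_s(|Y_s|+|\bar Y_s|)\|_*$. Since $K$ is independent of $\mathcal H$, we have $\|K_s\bar Y_s\|_*\le C\|\bar Y_s\|_*$, and so $\gamma_s\le C(\|Y_s\|_*+\|K_sQ_s\|_*)$. By Lemma \ref{le:carleson}, $\E_s\int_s^1K^2|Q|^2\le C\delta\,\E_sK_1^4$. Together with \eqref{eq:energy} and \eqref{eq:R}, this gives
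\begin{equation}\label{eq:bmo}
\E\Bigl[\int_s^1\gamma_r^2\,dr\Bigm|\F_s^W\Bigr]\le C\delta,\qquad\E_s\int_s^1\frac{|Q_r|^2}{K_r^2}\,dr\le C\delta .
\end{equation}

\smallskip
\emph{Step 3. Integrating out the mean.}
For $\zeta\in C([0,1];\Mb)$, let $\mathsf X=\mathsf X[\zeta,X_0]$ be the solution in $L^2(\Omega^1)$ of
\[
\mathsf X_s=X_0-\E X_0+\zeta_s+\sqrt{2\epsilon}B_s-\int_0^s(\mathsf Y_r-\E^1\mathsf Y_r)\,dr,\qquad\mathsf Y_r:=b(1-r,\Law^1(\mathsf X_r),\mathsf X_r).
\]
It is nonanticipating in $\zeta$, and $\E^1\mathsf X_s=\zeta_s$. Define the bounded continuous functional
\[
\mathcal C(\zeta,X_0):=\frac12\int_0^1\Var^1\mathsf Y_s\,ds+U[\Law^1(\mathsf X_1)] .
\]
Suppose $\zeta=\E X_0+\int_0^\cdot p+\sqrt{2\beta}W$, with $p$ as in \eqref{eq:BD}. Then $\mathsf X$ is a controlled path from $X_0$, of cost $\E[\frac12\int|p|^2+\mathcal C(\zeta,X_0)]$. The optimal path $X$ is of this form, with $p=-\E^1Y$ and $\zeta=z:=\E^1X$. Hence $\widetilde V(1,X_0)$ equals \eqref{eq:BD} for $\mathcal C(\cdot,X_0)$ and $z_0=\E X_0$. Moreover, the law of $z$ is proportional to $e^{-\mathcal C(\cdot,X_0)/2\beta}\mathsf P$.

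Fix a bounded $H\in\Hb$ with $\|H\|_\Hb=1$. Let $\bar H:=\E H$, and let $h$ be a small real number. Below, $\mathcal O(h^j)$ denotes a quantity bounded by a deterministic multiple of $|h|^j$, uniformly in $s$. The multiple may depend on $a$, $b$ and $H$.

Write $\zeta^h_s:=\zeta_s+(1-s)h\bar H$. By the Cameron--Martin formula, for bounded Borel $F$,
\[
\int F(\zeta+h\bar H)\,\mathsf P(d\zeta)=\int F(\zeta^h)\exp\Bigl(\frac{h\bar H\cdot(\zeta_1-\zeta_0)}{2\beta}-\frac{h^2|\bar H|^2}{4\beta}\Bigr)\mathsf P(d\zeta).
\]
Apply this to the representation \eqref{eq:BD} of $\widetilde V(1,X_0+hH)$. We get
\begin{equation}\label{eq:log}
\widetilde V(1,X_0+hH)-\widetilde V(1,X_0)=-2\beta\log\E\,e^{-\Theta/2\beta},
\end{equation}
where
\[
\Theta:=\mathcal C(z^h,X_0+hH)-\mathcal C(z,X_0)-h\bar H\cdot(z_1-z_0)+\tfrac12h^2|\bar H|^2 .
\]

Let $(\mathsf X,\mathsf Y)$ now correspond to $(z^h,X_0+hH)$, and put $Z_s:=\mathsf X_s-(1-s)hH$. This is the path from $X_0$ of the control
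\[
\alpha:=-\E^1Y-(\mathsf Y-\E^1\mathsf Y)+h(H-\bar H).
\]
It satisfies $Z_1=\mathsf X_1$ and
\begin{equation}\label{eq:samemean}
\E^1Z_s=\E^1X_s .
\end{equation}
By Gronwall's lemma, $Z-X=\mathcal O(h)$ and $\alpha+Y=\mathcal O(h)$. Let $\nu:=\Law^1(Z_1)$ and
\[
D:=\frac12\E^1\int_0^1(|\alpha_s|^2-|Y_s|^2)\,ds+U[\nu]-U[\mu_1] .
\]
Since $\E^1\alpha=-\E^1Y$, the second moments in $D$ may be replaced by variances. Also $\Var^1\mathsf Y=\Var^1(\alpha-hH)$ and $\E^1[(H-\bar H)\cdot N_1]=0$. Expanding the variance, we find
\begin{equation}\label{eq:Theta}
\Theta=D-h\,\E^1[H\cdot(Z_1-X_0)]+\tfrac12h^2 .
\end{equation}

\smallskip
\emph{Step 4. Perturbations with the same mean.}
Let $u_s:=\alpha_s+\mathsf b_s(Z_s)=\mathcal O(h)$ and $A:=\E^1\int_0^1|u_s|^2ds$. We claim that
\begin{align}
\bigl|\E^1[H\cdot(Z_1-X_1)]\bigr|&\le C\sqrt A+\mathcal O(h^2),\label{eq:c1}\\
\E D&\ge(\tfrac12-C\delta)\,\E A+\mathcal O(h^3),\label{eq:c2}\\
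\E D^2&\le C\delta\,\E A+\mathcal O(h^3).\label{eq:c3}
\end{align}

Let $S_s:=(2\epsilon)^{-1/2}\int_0^su\cdot dB$ and $\rho_s:=\exp(-S_s-\frac12\langle S\rangle_s)$. Then $\|S_s\|_*\le C\sqrt A$ and $\|1-\rho_s-S_s\|_*=\mathcal O(h^2)$. By Girsanov's theorem, conditionally on $\mathcal H$, the law of $Z$ under the density $\rho_1$ is the law of $X$. Let $f$ be an $\mathcal H$--measurable random function with Lipschitz constant $\mathcal O(1)$. Since $\E[\rho_s|\mathcal H]=1$, \eqref{eq:R} gives
\begin{equation}\label{eq:girsanov}
\begin{split}
\E^1[f(Z_s)-f(X_s)]&=\E^1\bigl[(1-\rho_s)(f(Z_s)-f(\bar X_s))\bigr]\\
&=\E^1\bigl[S_s(f(X_s)-f(\bar X_s))\bigr]+\mathcal O(h^2).
\end{split}
\end{equation}
In the last line, $f(\bar X_s)$ may be replaced by any bounded $\mathcal H$--measurable variable, because $\E[S_s|\mathcal H]=0$.

The choice $f(x)=H\cdot x$ gives \eqref{eq:c1}, since $\|H\cdot R_1\|_*\le C$ by \eqref{eq:R} and independence. The choice $f(x)=x$ and \eqref{eq:samemean} give
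\begin{equation}\label{eq:cancel}
\E^1[S_1R_1]=\mathcal O(h^2).
\end{equation}
Next we show that, for each of the finitely many frequencies $\eta$ occurring in $a$,
\begin{equation}\label{eq:fourier}
|\widehat\nu(\eta)-\widehat\mu_1(\eta)|\le C[\eta]\sigma(\eta)\sqrt A+\mathcal O(h^2).
\end{equation}
Take $f(x)=e^{i\eta\cdot x}$ in \eqref{eq:girsanov}. If $|\eta|\ge1$, replace $f(\bar X_1)$ by $\widehat\mu_1(\eta)$ and use the Cauchy--Schwarz inequality. If $|\eta|<1$, then \eqref{eq:cancel} lets us subtract $i\widehat\mu_1(\eta)\,\eta\cdot R_1$ from $f(X_1)-f(\bar X_1)$. What remains has modulus at most
\[
|\eta|\,|R_1|\,\bigl|e^{i\eta\cdot\bar X_1}-\widehat\mu_1(\eta)\bigr|+\tfrac12|\eta|^2|R_1|^2 .
\]
Now $\|e^{i\eta\cdot\bar X_1}-\widehat\mu_1(\eta)\|_*\le\sigma(\eta)+C|\eta|$, and $|R_1|\le CK_1$ with $K_1$ independent of $\mathcal H$. So the norm $\|\cdot\|_*$ of this expression is at most $C|\eta|(\sigma(\eta)+|\eta|)$. By \eqref{eq:spread}, this proves \eqref{eq:fourier}.

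Expand each $E_\xi[\nu]$ in powers of the differences $\widehat\nu(\xi_j)-\widehat\mu_1(\xi_j)$. By \eqref{eq:fourier} and \eqref{eq:key},
\begin{equation}\label{eq:taylor}
\begin{split}
|U[\nu]-U[\mu_1]|&\le C\delta\sqrt A+\mathcal O(h^2),\\
\bigl|U[\nu]-U[\mu_1]-\E^1[g(Z_1)-g(X_1)]\bigr|&\le C\delta A+\mathcal O(h^3).
\end{split}
\end{equation}
The second line and Lemma \ref{le:verif}(ii), with $r=0$, give \eqref{eq:c2}.

For \eqref{eq:c3} it remains to bound the kinetic part of $D$. Recall that $\alpha_s=u_s-\mathsf b_s(Z_s)$. Use \eqref{eq:girsanov} with $f=|\mathsf b_s|^2$, replacing $f(\bar X_s)$ by $|\bar Y_s|^2$. This gives
\[
\tfrac12\E^1\bigl[|\alpha_s|^2-|Y_s|^2\bigr]=\tfrac12\E^1\bigl[S_s\,Q_s\cdot(Y_s+\bar Y_s)\bigr]-\E^1[Y_s\cdot u_s]+\mathcal O(h^2).
\]
In absolute value this is at most $\gamma_s\phi_s+\mathcal O(h^2)$, where $\phi_s:=\|S_sQ_s/K_s\|_*+\|u_s\|_*$. By \eqref{eq:bmo}, Lemma \ref{le:carleson} and Doob's inequality,
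\[
\E\int_0^1\phi_s^2\,ds\le C\delta\,\E\sup_sS_s^2+2\E A\le C\,\E A .
\]
Let $I_s:=\int_0^s\gamma\phi$. Apply Lemma \ref{le:carleson} in the filtration $(\F_s^W)$ to get
\[
\E I_1^2=2\E\int_0^1I\gamma\phi\le2\Bigl(\E\int_0^1I^2\gamma^2\Bigr)^{1/2}\Bigl(\E\int_0^1\phi^2\Bigr)^{1/2}\le C\bigl(\delta\,\E I_1^2\bigr)^{1/2}(\E A)^{1/2}.
\]
Hence $\E I_1^2\le C\delta\,\E A$. With the first line of \eqref{eq:taylor}, this proves \eqref{eq:c3}.

\smallskip
\emph{Step 5. Conclusion.}
By \eqref{eq:Theta}, $|\Theta|\le\mathcal O(h)(1+|W_1|)$. Since $\log y\le y-1$, the right side of \eqref{eq:log} is at least
\[
\E\Theta-\frac1{4\beta}\E\Theta^2+\mathcal O(h^3).
\]
We have $\E[H\cdot(X_1-X_0)]=-\E[H\cdot Y_0]$, and $\E|X_1-X_0|^2\le C$ by \eqref{eq:energy}. So \eqref{eq:Theta}--\eqref{eq:c3} give
\begin{align*}
\widetilde V(1,X_0+hH)-\widetilde V(1,X_0)-h\,\E[Y_0\cdot H]
&\ge(\tfrac12-C\delta)\E A-C|h|\sqrt{\E A}-Ch^2+\mathcal O(h^3)\\
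&\ge-C_1h^2+\mathcal O(h^3),
\end{align*}
where $C_1$ depends only on $d,\epsilon,\beta$. This holds at every $X_0$. The continuous function $h\mapsto\widetilde V(1,X_0+hH)+C_1h^2$ thus has nonnegative lower second symmetric derivative everywhere, and so it is convex. Bounded directions are dense in $\Hb$, so $\widetilde V(1,\cdot)+C_1\|\cdot\|_\Hb^2$ is convex. Together with \eqref{eq:semiconcave}, this shows that $\nabla\widetilde V(1,\cdot)$ is $C$--Lipschitz. By Lemma \ref{le:verif}(i), $L(1)\le C$.
\end{proof}

\section{Smoothing for the Hamilton--Jacobi equation}
In this section $\epsilon,\beta>0$, and $U\in\Wn$ is arbitrary, with a representation \eqref{eq:W}. Let $\widetilde V$ and $\omega$ be given by \eqref{eq:value} and \eqref{eq:omega}. With $\delta_0$ as in Proposition \ref{pr:apriori}, set
\[
T:=\sup\{t>0:\ \omega(t)<\delta_0\}.
\]
By dominated convergence, $T>0$. If $\|U\|_\Wn<\delta_0$, we can choose $a$ with $|a|(\Xi)<\delta_0$, and then $T=\infty$.

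\begin{theorem}\label{th:HJ}
For $0<t<T$, the function $\widetilde V(t,\cdot)$ is the lift of a function $V(t,\cdot)$ on $\Pt$. The following hold, with $C$ depending only on $d,\epsilon,\beta$.
\begin{enumerate}
\item[(i)] $\widetilde V(t,\cdot)$ is Fr\'echet differentiable on $\Hb$, and its gradient is $C/t$--Lipschitz.
\item[(ii)] $\nabla_wV$ has a version such that $\nabla_wV$ and $\nabla_x\nabla_wV$ are continuous on $(0,T)\times\Pt\times\Mb$, and $|\nabla_x\nabla_wV|\le C/t$.
\item[(iii)] $\partial_tV$ and $\triangle_wV$ exist and are continuous on $(0,T)\times\Pt$. Equation \eqref{eq:HJ} holds at every point of this set, and $V(t,\cdot)\to U$ uniformly as $t\to0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Restrict $a$ to a large compact subset of $\Xi$, and push it forward by a map that moves each point slightly and takes finitely many values. This produces finitely supported measures $a_n$, with $|a_n|(\Xi)\le|a|(\Xi)$, such that
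\[
|U_n[m]-U[m]|\le o(1)\Bigl(1+\int|x|\,dm\Bigr),\qquad\limsup_n\omega_n(t)\le\omega(t).
\]
In \eqref{eq:value}, only controls with $\E\int|\alpha|^2\le4|a|(\Xi)$ matter. Hence $\widetilde V_n\to\widetilde V$ uniformly on bounded sets of $(t,X)$. The same observation and \eqref{eq:modulus} show that $\widetilde V(t,\cdot)\to\widetilde U$ uniformly as $t\to0$.

Fix $T'<T$. For large $n$, Proposition \ref{pr:apriori} provides decoupling fields $b_n$ on $[0,T']$, and $\nabla\widetilde V_n(t,\cdot)$ is $C/t$--Lipschitz. Any function $f$ with $L$--Lipschitz gradient satisfies
\[
\|\nabla f(X)\|\le\rho^{-1}\sup_{\|X'-X\|\le\rho}|f(X')|+L\rho\qquad(\rho>0).
\]
Apply this to $\widetilde V_n$ and to $\widetilde V_n-\widetilde V_{n'}$. For $t_0>0$, the gradients are uniformly bounded on $[t_0,T']\times\Hb$, and converge uniformly on its bounded subsets. Law invariance passes to the limit. This proves (i), and shows that $\nabla\widetilde V$ is jointly continuous.

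(ii) We claim that $b_n(t_n,m_n,\cdot)$ converges in $C^1_{\rm loc}(\Mb)$ whenever $(t_n,m_n)\to(t,m)\in(0,T')\times\Pt$. Granting this, interlacing sequences shows that the limit $b(t,m,\cdot)$ depends only on $(t,m)$. A diagonal argument shows that $b$ and $\nabla_xb$ are jointly continuous. By the proof of (i), $b$ is a version of $\nabla_wV$. It is $C/t$--Lipschitz in $x$, as each $b_n$ is. So (ii) follows from the claim.

To prove the claim, choose $X^n_0\to X_0$ in $\Hb$, with laws $m_n$ and $m$. The Lipschitz bound in $x$ and the bound on the gradients give, for $r\ge t/4$,
\begin{equation}\label{eq:growth}
|b_n(r,\mu,x)|\le C'\Bigl(1+|x|+\int|y|\,\mu(dy)\Bigr),
\end{equation}
with $C'$ independent of $n$. Thus $(b_n(t_n,m_n,\cdot))_n$ is relatively compact for locally uniform convergence. Any limit $\varphi$ satisfies $\varphi(X_0)=\nabla\widetilde V(t,X_0)$. If $m$ has full support, this determines $\varphi$, and the sequence converges.

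For general $m$, let $\theta=t/2$, and let $(X^n,\mu^n)$ be the flow \eqref{eq:flow} from $(t_n,X_0^n)$, restricted to $[0,\theta]$. Fix the path of $W$. The vector fields on $L^2(\Omega^1)$ are uniformly bounded, uniformly Lipschitz and convergent. So $\mu^n_s$ converges to some $\mu_s$. By \eqref{eq:growth}, the drifts $b_n(t_n-s,\mu_s^n,\cdot)$ have linear growth, uniformly in $n$. For $s>0$, Girsanov's theorem then bounds the $\mu_s^n$--mass of any given ball from below, uniformly in $n$. Hence $\mu_s$ has full support, and by the previous case the drifts converge locally uniformly for every $s>0$. Consequently the paths $X^{n,x}$ converge. By dominated convergence, so does
\[
b_n(t_n,m_n,x)=\E\,b_n(t_n-\theta,\mu_\theta^n,X_\theta^{n,x}).
\]

It remains to upgrade the convergence to $C^1_{\rm loc}$. With $W$ still fixed, let $c_s(y):=b_n(t_n-s,\mu^n_s,y+\sqrt{2\beta}W_s)$. Let $v_s(y)$ be the expectation of $c_\theta$ at time $\theta$, for the diffusion with generator $\epsilon\Delta-c_r\cdot\nabla$ started at $(s,y)$. Then $v_s$ is Lipschitz, uniformly in $n$, $s$ and $W$. Kolmogorov's equation reads
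\[
v_0=G_\theta^\epsilon*c_\theta-\int_0^\theta G_s^\epsilon*(c_s\cdot\nabla v_s)\,ds .
\]
By \eqref{eq:growth}, $|c_s|+|c_s\cdot\nabla v_s|\le C''(1+|y|+\sup_{r\le\theta}|W_r|)$. If $|f|\le1+|y|$, the $C^{1,1/2}$ norm of $G^\epsilon_s*f$ on a fixed ball is $\mathcal O(s^{-3/4})$, which is integrable. Hence $b_n(t_n,m_n,\cdot)=\E v_0$ is bounded in $C^{1,1/2}_{\rm loc}$. The claim follows.

(iii) Let $\Gamma(t,m):=\|\nabla_wV(t,m)\|_{L^2(m)}^2$, and define $\Gamma_n$ likewise. Identity \eqref{eq:verif} with $\alpha=0$ says that $V_n(t)=P_tU_n-\frac12\int_0^tP_s\Gamma_n(t-s)\,ds$. By the semigroup property and passage to the limit,
\begin{equation}\label{eq:duhamel}
V(t+h)=P_hV(t)-\frac12\int_0^hP_s\Gamma(t+h-s)\,ds,\qquad0<t<t+h<T .
\end{equation}
The functions $V$ and $\Gamma$ are continuous. Locally uniformly in $t$, they are bounded and Lipschitz in $m$. For a bounded Lipschitz $F$,
\[
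P_sF[\tau_zm]=\int G_s^\beta(y-z)\,F[\tau_y(G_s^\epsilon*m)]\,dy,
\]
and the second derivatives in $z$ are bounded by $Cs^{-1/2}\,{\rm Lip}(F)$. By \eqref{eq:duhamel} and dominated convergence, $\nabla_z^2V(t,\tau_zm)$ exists, is jointly continuous, and is bounded locally uniformly in $t$. In particular $\triangle_wV$ is continuous. With $F=V(t,\cdot)$, Taylor's formula gives
\[
P_hF[m]-F[G_h^\epsilon*m]=\beta h\,\triangle_wF[m]+o(h).
\]
Let $X_0$ have law $m$, and let $m_\rho$ be the law of $X_0+\rho\sqrt{2\epsilon}B_h$. The chain rule, Gaussian integration by parts and (ii) give
\[
F[G_h^\epsilon*m]-F[m]=2\epsilon h\int_0^1\rho\,OF[m_\rho]\,d\rho=\epsilon h\,OF[m]+o(h).
\]
By \eqref{eq:duhamel}, the right derivative of $V$ in $t$ is therefore $\beta\triangle_wV+\epsilon OV-\frac12\Gamma$. Both $V$ and this function are continuous, so it is the two--sided derivative.
\end{proof}

We end by showing that smallness is needed for global regularity. The example is of Kuramoto type, and uses the familiar mechanism by which distinct optimal controls destroy differentiability; compare \cite{CS}.

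\begin{remark}\label{re:large}
Let $U[m]=-\Lambda|\widehat m(e_1)|^2$ with $\Lambda\ge9\epsilon$, so that $\|U\|_\Wn=\Lambda$. Let the first coordinate of $X_0$ be uniform on $[0,2\pi]$. Then, for every $\beta$ and all large $t$, $\widetilde V(t,\cdot)$ is not differentiable at $X_0$.
\end{remark}
\begin{proof}
Since $U$ is translation invariant, conditioning on $W$ removes the common noise from \eqref{eq:value}. Write
\[
U[m]=\min_{c\in\mathbb C}\Bigl\{\Lambda|c|^2+\int\varphi_c\,dm\Bigr\},\qquad\varphi_c(x):=-2\Lambda\re(\bar c\,e^{ix_1}).
\]
Exchange the two minimizations and use the Hopf--Cole formula. This gives
\[
\widetilde V(t,X)=\min_{c\in\mathbb C}\bigl\{\Lambda|c|^2+\E\,\psi_c(X)\bigr\},\qquad\psi_c:=-2\epsilon\log\bigl(G_t^\epsilon*e^{-\varphi_c/2\epsilon}\bigr).
\]
At $X=X_0$, the expression in braces depends only on $|c|$, and it vanishes at $c=0$. For $c=\frac12$, we have $\varphi_c\le-\Lambda/2$ on a third of each period. So the expression is then at most $-\Lambda/4+2\epsilon\log3+o(1)$ as $t\to\infty$, which is negative.

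The minimizers thus include a whole circle $|c|=\rho>0$. If $\widetilde V(t,\cdot)$ were differentiable at $X_0$, all the corresponding $\nabla\psi_c(X_0)$ would be equal. These $\psi_c$ are the translates of one periodic function of $x_1$, which would then be constant. This is impossible, because $\varphi_c$ is not constant and the heat semigroup is injective.
\end{proof}

\end{document}
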